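# Robinson's equivariant Pieri rule by insertion sort

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Robinson's Pieri rule for the torus-equivariant cohomology of the flag manifold, using only the defining properties of the Schubert basis. We compute a Schubert coefficient by applying the Leibniz rule along the reduced word produced by insertion sort. The expansion has at most one nonzero term, and that term spells out Robinson's cycle decomposition.

## 1. The theorem

Let $W=S_n$, with transpositions $t_{ij}$, simple reflections $s_a=t_{a,a+1}$, identity $e$ and length function $\ell$. Permutations are composed from right to left, and $[k]=\{1,\dots,k\}$. Let $L_1,\dots,L_n$ be the coordinates on the diagonal Cartan subalgebra $\mathfrak h\subset\mathfrak{sl}_n$, and let $K$ be the fraction field of $S(\mathfrak h^*)$. For $f:W\to K$, put
$$(\mathcal A_af)(v)=\frac{f(vs_a)-f(v)}{L_{v(a)}-L_{v(a+1)}}.$$

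Localization identifies the Schubert classes in $H_T^*(SL_n/B)$ with the Kostant–Kumar functions $\xi^w:W\to S(\mathfrak h^*)$, multiplied pointwise [KK, A]. We use only the following defining properties, in the conventions of [R].

* **(S1)** $\xi^w(v)=0$ unless $w\le v$ in Bruhat order, $\xi^w(w)\neq0$, and $\xi^e(e)=1$.
* **(S2)** $\mathcal A_a\xi^w=\xi^{ws_a}$ if $\ell(ws_a)<\ell(w)$, and $\mathcal A_a\xi^w=0$ otherwise.

For $0\le m\le k<n$, let $c[k,m]=s_{k-m+1}\cdots s_{k-1}s_k$. In particular $c[k,0]=e$.

Let $S_{k,p}(w)$ be the set of $u\in W$ such that $\ell(u)=\ell(w)+p$ and $w^{-1}u$ is a product of disjoint cycles of the form
$$t_{i_1q}\cdots t_{i_rq}=(q\ i_r\ \cdots\ i_1),\qquad i_1,\dots,i_r\le k<q,\tag{1}$$
where the numbers $r$ sum to $p$ and each cycle satisfies
$$w(q)>w(i_1)>\cdots>w(i_r).\tag{2}$$
For such $u$, let $f_1<\dots<f_{k-p}$ be the indices $i\le k$ with $u(i)=w(i)$. The *associated element* is
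$$v_{[u,w,k]}=w\,\pi_1\cdots\pi_{k-p},\qquad \pi_j=s_{f_j-1}\cdots s_{j+1}s_j,$$
where $\pi_j=e$ if $f_j=j$. Section 4 matches these definitions with the wording in [R].

**Theorem** (Robinson [R, Theorem A]). *For all $w\in W$ and $0\le m\le k<n$,*
$$\xi^{c[k,m]}\,\xi^w=\sum_{p=0}^m\ \sum_{u\in S_{k,p}(w)}\xi^{c[k-p,\,m-p]}\big(v_{[u,w,k]}\big)\,\xi^u .$$

The terms with $p=m$ give the non-equivariant Pieri rule, stated by Lascoux and Schützenberger [LS] and proved by Sottile [So].

## 2. Earlier proofs, and what is new

* **Robinson** [R] inducts on $k$ using the equivariant Chevalley formula. His recursion has negative terms. Resolving it takes four cases, supported by four lemmas on $S_{k,p}(w)$ and four on the associated element.
* **Li, Ravikumar, Sottile and Yang** [LRSY] give a short geometric proof of the equivalent rule for a row. It relies on Graham positivity, on Sottile's analysis of projected Richardson varieties [So, Lemmas 10 and 15], and on a localization result of Li and Ravikumar. Those two lemmas are the core of Sottile's proof of the non-equivariant rule.
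* **Fan, Guo and Xiong** [FGX] prove a generalization to Chern–Schwartz–MacPherson classes. They establish a non-equivariant rule and lift it by a rigidity theorem.
* **Samuel** [Sa1] proves a version with a third set of variables. He derives it from his Proposition 4.4, which is the Proposition below written for double Schubert polynomials. His proof of that identity uses the signed Chevalley formula for a single variable, together with combinatorial lemmas on the Pieri relation.
* Quantum and $K$-theoretic generalizations appear in [FGLX, NNS, Sa2, Sa3]. For example, [FGLX] verifies Demazure recursions by a case analysis, and [NNS] builds on a Chevalley formula and a non-equivariant Pieri rule.

The closest argument to ours is that of **Liu** [L, §3]. He states only the non-equivariant rule. However, he evaluates skew divided differences on elementary symmetric polynomials in all degrees, so his method also leads to the equivariant one. He first shows that these operators are independent of the chosen word. He then proves a positivity theorem, which replaces their signed Leibniz expansion by a positive sum over subwords of a word for $w_0w$. Finally he chooses that word compatibly with $S_k\times S_{n-k}$ and matches subwords with cycles.

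**What is new.** To my knowledge, the following observation is new. Along the insertion-sort word of the *target* permutation $u$, the ordinary Leibniz expansion already has no negative terms and at most one nonzero term. So the skew operators, their independence of the word, and the positivity theorem can all be dropped. The proof also needs no Chevalley formula, non-equivariant Pieri rule, geometry or cancellation argument. Its one computation is the two-term identity (5).

The theorem and the two intermediate identities are not new. Expanding by the Leibniz rule along a reduced word is a classical technique; see Macdonald's proof of Monk's rule [M] and Pragacz's account [P]. The matching with cycles in Step 4 parallels Liu's. Passing from the generating product $E_k$ to the individual special classes is also done in [Sa1] and [FGLX].

## 3. The proof

Adjoin an indeterminate $z$ and extend each $\mathcal A_a$ linearly over $K[z]$. By (S1), the $\xi^u$ form a $K[z]$-basis of the functions $W\to K[z]$. If $u^{-1}=s_{a_1}\cdots s_{a_l}$ is any reduced word, then
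$$\text{the coefficient of $\xi^u$ in $f$ is }\ (\mathcal A_{a_l}\cdots\mathcal A_{a_1}f)(e).\tag{3}$$
Indeed, by (S2) the operator sends $\xi^u$ to $\xi^e$. It sends every other $\xi^v$ to $0$ or to $\xi^{vu^{-1}}$, which vanishes at $e$.

Write $f^{s_a}(v)=f(vs_a)$. The definition of $\mathcal A_a$ gives the Leibniz rule
$$\mathcal A_a(fh)=f^{s_a}\,\mathcal A_ah+(\mathcal A_af)\,h.$$
Define
$$y_a(v)=z-L_{v(a)},\qquad E_k=y_1\cdots y_k,\qquad N_k=E_k(e)=(z-L_1)\cdots(z-L_k).$$
Then $y_b^{s_a}=y_{s_a(b)}$ and $\mathcal A_ay_a=1$. Hence, for a product $Y$ of distinct $y_b$,
$$\mathcal A_aY=\begin{cases}0&\text{if $Y$ contains both or neither of $y_a,y_{a+1}$,}\\ Y/y_a&\text{if $Y$ contains $y_a$ but not $y_{a+1}$.}\end{cases}\tag{4}$$
The remaining case would give a minus sign. It will never occur.

**Lemma.** *For $0\le k<n$,*
$$E_k=\sum_{m=0}^kN_{k-m}\,\xi^{c[k,m]}.$$

*Proof.* By (4), $\mathcal A_aE_j$ is $E_{j-1}$ if $a=j$ and $0$ otherwise. So for $f=E_k$, the expression in (3) vanishes unless $(a_1,\dots,a_l)=(k,k-1,\dots,k-l+1)$. This word corresponds to $u=c[k,l]$ and gives $E_{k-l}(e)=N_{k-l}$. ∎

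**Proposition.** *For $w\in W$ and $0\le k<n$,*
$$E_k\,\xi^w=\sum_{p=0}^k\ \sum_{u\in S_{k,p}(w)}\Bigg(\prod_{\substack{i\le k\\ u(i)=w(i)}}(z-L_{w(i)})\Bigg)\xi^u .$$

*Proof.* Fix $u\in W$. We compute the coefficient of $\xi^u$ by (3).

**Step 1: the word.** Lay out cards $1,\dots,n$ in a row, in this order. Sort them by their values under $u$, using insertion sort: for $q=2,\dots,n$ in turn, move card $q$ to the left, one adjacent swap at a time, past every card $i<q$ with $u(i)>u(q)$. The swaps are the inversions $(i,q)$ of $u$, each occurring once. They come in order of increasing $q$ and, for fixed $q$, of decreasing $u(i)$.

Record an arrangement by the permutation $\sigma$, where $\sigma(a)$ is the card in position $a$. Swapping cards $i,q$ in positions $a,a+1$ replaces $\sigma$ by
$$\sigma'=\sigma s_a=t_{iq}\,\sigma .$$
The sort takes $\sigma$ from $e$ to $u^{-1}$ in $\ell(u)$ swaps. It therefore gives a reduced word for $u^{-1}$, which we use in (3).

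**Step 2: one swap.** For a set of cards $M\subseteq[k]$ and for $g\in W$, put
$$T_\sigma(M,g)=\Big(\prod_{j\in M}y_{\sigma^{-1}(j)}\Big)\,\xi^{g\sigma}.$$
We start from $E_k\xi^w=T_e([k],w)$.

Consider a swap $(i,q)$ in positions $a,a+1$, and assume that $q\in M$ implies $i\in M$. The Leibniz rule, (S2), (4) and the equality $g\sigma=gt_{iq}\sigma'$ give
$$\begin{aligned}\mathcal A_aT_\sigma(M,g)={}&\mathbf 1\big[\ell(g\sigma')<\ell(g\sigma)\big]\;T_{\sigma'}(M,g)\\&+\mathbf 1\big[i\in M,\ q\notin M\big]\;T_{\sigma'}(M\setminus\{i\},\,gt_{iq}),\end{aligned}\tag{5}$$
where $\mathbf 1[\cdot]$ is $1$ if the condition holds and $0$ otherwise. Call the first term a *pass* and the second an *exchange*.

The assumption holds throughout insertion sort. As long as $q\le k$, both cards lie in $M=[k]$, so no exchange occurs and $M$ remains $[k]$. Once $q>k$, we have $q\notin M$.

**Step 3: all the swaps.** Apply (5) at every swap. A term of the resulting expansion is specified by its list of exchanges
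$$(i_1,q_1),\dots,(i_p,q_p).$$
This can be any subsequence of the swaps in which $i_j\le k<q_j$ for all $j$ and the $i_j$ are distinct. The term ends with
$$\sigma=u^{-1},\qquad M=[k]\setminus\{i_1,\dots,i_p\},\qquad g=w\,t_{i_1q_1}\cdots t_{i_pq_p}.$$
By (S1), its value at $e$ is zero unless this final $g$ equals $u$.

Suppose it does. Then the index $g\sigma$ of the Schubert factor travels from $w$ to $e$. It is unchanged by an exchange, and its length changes by $\pm1$ at each of the $\ell(u)-p$ passes. So the indicators of the passes all equal $1$ exactly when $\ell(u)-p=\ell(w)$.

Thus a list contributes $\prod_{i\in M}(z-L_{u(i)})$ if
$$u=w\,t_{i_1q_1}\cdots t_{i_pq_p}\quad\text{and}\quad\ell(u)=\ell(w)+p,\tag{6}$$
and it contributes zero otherwise.

**Step 4: the surviving term.** Group the transpositions in (6) by their second index. Since the $i_j$ are distinct, this writes $w^{-1}u$ as a product of disjoint cycles of the form (1). The cycle decomposition of $w^{-1}u$ is unique. Each cycle (1) determines $q$, its only entry greater than $k$, and hence the sequence $i_1,\dots,i_r$. So at most one list contributes.

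For any cycle of $w^{-1}u$ of the form (1),
$$\big(u(i_1),u(i_2),\dots,u(i_r),u(q)\big)=\big(w(q),w(i_1),\dots,w(i_{r-1}),w(i_r)\big).$$
By Step 1, the pairs $(i_1,q),\dots,(i_r,q)$ occur among the swaps, in this order, exactly when the left side is decreasing. That is condition (2). So a contributing list of length $p$ exists if and only if $u\in S_{k,p}(w)$. Its final set $M$ is $\{i\le k:u(i)=w(i)\}$, which gives the stated coefficient. ∎

**Proof of the Theorem.** Let $u\in S_{k,p}(w)$ and $v=v_{[u,w,k]}$. The cycle $\pi_j$ sends $j$ to $f_j$ and fixes everything outside $\{j,\dots,f_j\}$. So $\pi_h$ fixes $j$ when $h>j$, and fixes $f_j$ when $h<j$. Hence $v(j)=w(f_j)$ for all $j\le k-p$, and the coefficient of $\xi^u$ in the Proposition is $E_{k-p}(v)$.

Apply the Lemma to $E_k$ on the left side of the Proposition and to $E_{k-p}$ on the right:
$$\sum_{m=0}^kN_{k-m}\,\xi^{c[k,m]}\xi^w=\sum_{p=0}^k\ \sum_{u\in S_{k,p}(w)}\ \sum_{m=p}^kN_{k-m}\;\xi^{c[k-p,\,m-p]}\big(v_{[u,w,k]}\big)\,\xi^u .$$
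The polynomials $N_0,\dots,N_k$ have distinct degrees in $z$, so they are linearly independent over $K$. Comparing the coefficients of $N_{k-m}$ proves the Theorem. ∎

**Example** ([R, Example 4.4]). Take $k=4$, $m=2$, $w=1256347$ and $u=wt_{25}=1356247$. The swaps are $(4,5),(3,5),(2,5),(4,6),(3,6)$. The surviving term has one exchange, at $(2,5)$, and its value is $(z-L_1)(z-L_5)(z-L_6)$. The coefficient of $N_2$ in this polynomial is
$$L_2+L_3-L_5-L_6=\alpha_2+2\alpha_3+2\alpha_4+\alpha_5,\qquad \alpha_i=L_i-L_{i+1},$$
which is Robinson's answer.

## 4. Agreement with Robinson's definitions

This section is not used in the proof. It checks that the theorem above is Robinson's at full strength. Numbering refers to the arXiv version of [R].

**The index set.** Definition 1.1 of [R] imposes (1), (2) and the condition $\ell(w\zeta)=\ell(w)+r$ on each cycle $\zeta$. It does not write out the total condition $\ell(u)=\ell(w)+p$.

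The total condition must be understood as part of "degree $p$", since the formula is false without it. For example, take $w=2143$ and $k=m=2$. Both $wt_{13}$ and $wt_{24}$ have length $\ell(w)+1=3$, but $u=wt_{13}t_{24}=4321$ has length $6$. So $\xi^u$ cannot occur in the degree-4 product $\xi^{c[2,2]}\xi^w$.

Conversely, our definition implies Robinson's condition on each cycle. Multiply $w$ by the $p$ transpositions one at a time, cycle by cycle, starting with any chosen cycle $\zeta$. When $t_{i_jq}$ is applied, the entries in positions $i_j<q$ are $w(i_j)<w(i_{j-1})$, where $i_0=q$. So every step increases the length. The total increase is $p$, so every step increases it by exactly one, and $\ell(w\zeta)=\ell(w)+r$.

**The associated element.** In Definition 4.1 of [R], the numbers $r_1>\dots>r_{k-p}$ are our $f_{k-p}>\dots>f_1$. Thus $\lambda_{k-p-j+1}=f_j-j$, and Robinson's factor $s_{\lambda_{k-p-j+1}+j-1}\cdots s_j$ is our $\pi_j$. It is the identity when $\lambda_{k-p-j+1}=0$. (That clause is printed with the index $j$, but his Example 4.4 uses the reading given here.)
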